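\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Holographic R\'enyi Entropy and the Replica Trick in {\boldmath $TT$} Deformed CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The replica derivation of the Ryu-Takayanagi (RT) formula has been argued to apply unchanged to $TT$ deformed CFTs, which are dual to gravity with a finite cutoff. We study the saddles on which this derivation rests, in every boundary dimension $D\geq2$. For replica index $n$ slightly below one, we construct them perturbatively for regions of arbitrary shape. They give the RT formula together with a correction of order $(1-n)\log(1-n)$, whose coefficient is a local integral over the entangling surface. For a hemisphere we also compute the full term of order $1-n$ at finite deformation, and show that the flow equation and the cosmic brane area agree. For integer $n\geq2$ and any region on the sphere, we prove that no real spin saddle exists on the branch connected to the CFT, even if replica symmetry is broken.
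\end{abstract}

\maketitle

\section{Introduction}

Holography at finite cutoff \cite{MMV,Taylor,HKST} equates the bare partition function of a $TT$ deformed large $N$ CFT on a $D$-dimensional space $(M,\gamma)$ with a gravitational one,
\begin{align}
 Z[\gamma]=e^{-I_{\rm bulk}[g]},
\label{dict}
\end{align}
where $g$ solves Einstein's equations and induces $\gamma$ on the boundary. Murdia, Nomura, Rath and Salzetta \cite{MNRS} argued that the Lewkowycz-Maldacena (LM) derivation \cite{LM} applies to any such dictionary. The entropy of a region $A$ is then given by the RT formula \cite{RT}, $S(A)=\|\Gamma\|/4G$, with $\Gamma$ the minimal surface anchored to $\partial A$. They verified this for a hemisphere in every $D$. They also anticipated Dong's formula \cite{Dong} for the refined R\'enyi entropy,
\begin{align}
 \tilde S_n(A)\equiv(1-n\partial_n)\log Z_n=\frac{\|\Gamma_n\|}{4G}.
\label{dong}
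\end{align}
Here $Z_n$ is the partition function on the replica manifold $M_n$, and $\Gamma_n$ is a backreacting cosmic brane.

This argument assumes that the bulk saddles with $n\neq1$ exist. The hemisphere check does not test the assumption, since it uses only the solution at $n=1$. Our aim is to determine when the saddles are real and to compute with them. We obtain three results.

First, let $\epsilon=1/n-1$ be small and positive. For a smooth region of any shape, on any background meeting the conditions of Section~\ref{sec:brane},
\begin{align}
 \tilde S_n(A)=\frac{\|\Gamma\|}{4G}+\frac{\epsilon\log(1/\epsilon)}{8G}\int_{\partial A}\frac{\cos^2\psi}{\sqrt{\det P_\perp}}+O(\epsilon).
\label{main}
\end{align}
Here $\psi$ is the angle between $\Gamma$ and the normal to the cutoff surface, and $P_\perp$ is the $2\times2$ block of the Brown-York tensor $P_{ij}=K\gamma_{ij}-K_{ij}$ normal to $\partial A$. The RT formula is the first term of this expansion.

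Second, for the hemisphere we find the $O(\epsilon)$ term in every $D$, exactly in the deformation parameter. The result is Eq.~(\ref{hemi}). We compute it from both sides of Eq.~(\ref{dong}).

Third, we prove that for any region on the sphere and any integer $n\geq2$, the real saddles invoked in the LM argument do not exist on the branch connected to the CFT. The bulk is assumed to be spin, which is automatic for an orientable bulk when $D=2$.

The first two results are derived by matched asymptotic expansion in $\epsilon$. As in the LM argument, we do not prove that the expansion is asymptotic to an exact solution. The third result is a nonperturbative theorem.

Section~\ref{sec:prelim} reviews the flow equation and derives the linear response of the sphere. Section~\ref{sec:ft} computes the R\'enyi entropy of the hemisphere. Sections~\ref{sec:dual} and \ref{sec:brane} treat general regions in the bulk, and Section~\ref{sec:compare} compares the two calculations. The theorem is proved in Section~\ref{sec:nogo}, and Section~\ref{sec:disc} discusses the implications.

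The closest earlier work is in $D=2$. Donnelly and Shyam \cite{DS} found $\tilde S_n$ for antipodal points and $n<1$. They observed that solutions with $n>1$ must be complex or break the symmetry, and left the alternative open. Lewkowycz, Liu, Silverstein and Torroba \cite{LLST} treated a general interval as $n\to1$ and identified a nonlinear layer of width $\sqrt{1-n}$ at its endpoints. We use both the continuation from $n<1$ and this layer. For $D>2$, the results at finite deformation known to us are at $n=1$ \cite{CDS,BBC,MNRS,Grieninger}. Conformal boundary conditions were recently studied in Ref.~\cite{CKPP}.

\subsection*{Conventions}
We set $r_c=1$ in the conventions of Ref.~\cite{MNRS}, so the deformation parameter is $\lambda=4\pi Gl/D$, with $l$ the AdS radius. We work at leading order in $G$ and use bare quantities. The volume of the unit $S^d$ is $\Omega_d$, with $\Omega_0=2$, and $H_x$ is the harmonic number continued to real $x$. Error estimates quoted in the text hold up to logarithms.

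\section{Field Theory Calculation}

\subsection{Preliminaries}
\label{sec:prelim}

Define $P^{ij}=-8\pi G\langle T^{(b)ij}\rangle$ in terms of the bare stress tensor, so that
\begin{align}
 \delta\log Z=\frac{1}{16\pi G}\int_M P^{ij}\delta\gamma_{ij}.
\label{var}
\end{align}
The flow equation and conservation law of the deformed theory are \cite{HKST}
\begin{align}
 \frac{(P^i_i)^2}{D-1}-P^i_jP^j_i=\mathcal R+\frac{D(D-1)}{l^2},\qquad \nabla_iP^{ij}=0,
\label{flow}
\end{align}
where $\mathcal R$ is the scalar curvature of $\gamma$. The branch connected to the CFT has $P^i_i>0$. On a sphere of radius $R$,
\begin{align}
 P_{ij}=p\,\gamma_{ij},\qquad p=(D-1)\kappa,\qquad \kappa=\sqrt{l^{-2}+R^{-2}},
\end{align}
and the entropy of a hemisphere is \cite{MNRS}
\begin{align}
 S(A)=\frac{\Omega_{D-2}}{4G}\int_0^R\frac{r^{D-2}\,dr}{\sqrt{1+r^2/l^2}}.
\end{align}

We need the response of $P^i_j$ to a perturbation of the sphere. Decompose
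\begin{align}
 \delta\gamma_{ij}=2\kappa\zeta\,\gamma_{ij}+\nabla_{(i}\xi_{j)}+h^{\rm T}_{ij},
\label{york}
\end{align}
with $h^{\rm T}$ transverse and traceless. The diffeomorphism leaves $P^i_j=p\,\delta^i_j$ unchanged. The linearized flow equation reads $2\kappa\,\delta P^i_i=\delta\mathcal R$. Together with conservation, it fixes the scalar response:
\begin{align}
 \delta P^i_j=\nabla^i\nabla_j\zeta-\delta^i_j\Big(\nabla^2+\frac{D-1}{R^2}\Big)\zeta,\qquad
 \Big(\nabla^2+\frac{D}{R^2}\Big)\zeta=-\frac{\delta\mathcal R}{2p}.
\label{scalar}
\end{align}

The tensor part exists for $D>2$. Its harmonics have level $k\geq2$ and obey $-R^2\nabla^2=\nu_k-2$, where $\nu_k=k(k+D-1)$ \cite{RO}. By symmetry, a level $k$ harmonic $h$ produces $\delta P^i_j=-\frac12\Lambda_k(R)\,h^i_j$. To find $\Lambda_k$, we adapt the flat space method of Ref.~\cite{HKST} and expand to second order on the metric $\gamma e^{h}$, whose volume element is unperturbed. Equations~(\ref{var}) and (\ref{flow}) give
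\begin{align}
 \log Z^{(2)}=-\frac{\Lambda_k}{64\pi G}\int h^i_jh^j_i,\qquad
 \int (P^i_i)^{(2)}=\frac{1}{8\kappa}\Big(\Lambda_k^2-\frac{\nu_k}{R^2}\Big)\int h^i_jh^j_i,
\end{align}
where we used $\int\mathcal R^{(2)}=-(\nu_k/4R^2)\int h^i_jh^j_i$. The relation $R\partial_R\log Z=\int P^i_i/8\pi G$ then becomes
\begin{align}
 \kappa\,(R\partial_R+D)\Lambda_k+\Lambda_k^2=\frac{\nu_k}{R^2}.
\label{riccati}
\end{align}
The integration constant is set by the two-point function of the undeformed CFT. For a CFT with an Einstein dual, this selects
\begin{align}
 \Lambda_k=\kappa R\,\partial_R\log\phi_k(R),\qquad
 \phi_k(R)=R^k\,{}_2F_1\Big[\frac k2,\frac{k+D}2;k+\frac{D+1}2;-\frac{R^2}{l^2}\Big].
\label{Lambda}
\end{align}
At large $k$, $\Lambda_k\sim k/R$.

\subsection{R\'enyi Entropy in $TT$ Deformed Theories}
\label{sec:ft}

For a hemisphere, the replica metric is
\begin{align}
 \gamma=R^2\big(d\theta^2+n^2\sin^2\!\theta\,d\tau^2+\cos^2\!\theta\,d\Omega_{D-2}^2\big),
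\end{align}
with $0\leq\theta\leq\pi/2$ and $\tau\sim\tau+2\pi$. The entangling surface lies at $\theta=0$ and has area $\|\partial A\|=\Omega_{D-2}R^{D-2}$. Write
\begin{align}
 \langle f\rangle=\int_0^{\pi/2}\varpi f\,d\theta,\qquad \varpi=\sin\theta\cos^{D-2}\theta .
\end{align}
Equation~(\ref{var}) gives $\partial_n\log Z_n=\|\partial A\|R^2\langle P^\tau_\tau\rangle/4G$. Integrating from $n=1$, we obtain
\begin{align}
 \tilde S_n(A)-S(A)=-\frac{\|\partial A\|R^2}{4G}\,\langle P^\tau_\tau-p\rangle+o(\epsilon),
\label{deltaS}
\end{align}
provided the right-hand side is $O(\epsilon\log\epsilon)$, as we will find. We evaluate it using linear response away from $\partial A$ and a nonlinear solution near $\partial A$.

\emph{Scalar part.} To first order, $\delta\gamma^\tau_\tau=-2\epsilon$, and $\delta\mathcal R$ is $4\pi\epsilon$ times a delta function on $\partial A$. The solution of Eq.~(\ref{scalar}) that is regular at $\theta=\pi/2$ is $\zeta=\epsilon\,g(\theta)/p$, with
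\begin{align}
 g&=\frac{\Gamma(\frac D2)\Gamma(-\frac12)}{2\Gamma(\frac{D-1}2)}\,{}_2F_1\Big[\frac D2,-\frac12;\frac{D-1}2;\cos^2\theta\Big]
 =-\log\theta+g_0+o(1),\nonumber\\
 g_0&=\log2-1-\tfrac12H_{D/2-1}.
\label{g}
\end{align}
It produces $R^2\delta P^\tau_\tau=(\cot\theta\,\partial_\theta+1)\zeta$. Integrating by parts and using $(\varpi g')'=-D\varpi g$, we find for small $\theta_0$
\begin{align}
 R^2\int_{\theta_0}^{\pi/2}\varpi\,\delta P^\tau_\tau\,d\theta\simeq\frac{\epsilon}{p}\,(\log\theta_0-g_0-1).
\label{outer}
\end{align}

\emph{Tensor part.} Let $Y$ be a level $k$ tensor harmonic with the symmetries of $M_n$. Its Cartesian components in $\mathbb R^{D+1}$ are level $k$ scalar harmonics. The same is therefore true of its trace over the plane of the $\tau$ circle, $F=Y^\tau_\tau+\cos^2\theta\,Y^\theta_\theta$. Thus $k$ is even, and we may take $F$ to be the Jacobi polynomial $P^{(0,(D-3)/2)}_{k/2}(\cos2\theta)$, for which
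\begin{align}
 (\varpi F')'=-\nu_k\varpi F,\qquad F(0)=1,\qquad \langle F^2\rangle=\frac1{2k+D-1}.
\end{align}
Tracelessness and conservation imply $(\sin^2\theta\cos^{D-1}\theta\,Y^\theta_\theta)'=\varpi F$. Hence
\begin{align}
 Y^\theta_\theta=-\frac{F'}{\nu_k\sin\theta\cos\theta},\qquad
 Y^\tau_\tau=F+\frac{\cot\theta}{\nu_k}F',\qquad
 Y^\alpha_\alpha=-F+\frac{\tan\theta}{\nu_k}F',
\label{Y}
\end{align}
where $\alpha$ is summed over the $S^{D-2}$. Integration by parts gives $\langle F'^2\rangle=\nu_k\langle F^2\rangle$ and
\begin{align}
 \langle\cot^2\!\theta\,F'^2+\nu_k\cot\theta\,FF'\rangle&=\tfrac12(D-3)\nu_k\langle F^2\rangle,\nonumber\\
 \langle(D-1)\tan^2\!\theta\,F'^2-2\nu_k\tan\theta\,FF'\rangle&=0 .
\end{align}
It follows that
\begin{align}
 \langle Y^\tau_\tau\rangle=-\frac1{\nu_k},\qquad
 \langle Y^i_jY^j_i\rangle=\frac{(D-1)(\nu_k+D-2)}{(D-2)\,\nu_k}\langle F^2\rangle .
\end{align}
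Projecting $\delta\gamma$ onto these harmonics yields
\begin{align}
 h^{\rm T}=2\epsilon\sum_{k=2,4,\dots}\nu_kw_k\,Y,\qquad
 w_k\equiv\frac{\langle Y^\tau_\tau\rangle^2}{\langle Y^i_jY^j_i\rangle}
 =\frac{D-2}{D-1}\,\frac{2k+D-1}{k(k+1)(k+D-2)(k+D-1)}.
\label{w}
\end{align}
The tensor contribution to Eq.~(\ref{deltaS}) is therefore the convergent sum
\begin{align}
 \langle\delta P^\tau_\tau\rangle=\epsilon\sum_k w_k\Lambda_k .
\label{tensor}
\end{align}

\emph{The core.} At a distance $\rho=R\theta$ from $\partial A$, the scalar response grows as $\epsilon/\rho^2$. Linear response thus fails at $\rho\sim\sqrt\epsilon$. In this core we write the normal metric as $d\rho^2+f(\rho)^2d\tau^2$. Following Ref.~\cite{DS}, $f=n\rho$ outside a smooth cap, which is shrunk to zero at fixed $\epsilon$. Let $m$ be the eigenvalue of $K^i_j\equiv\delta^i_jP^k_k/(D-1)-P^i_j$ along the $S^{D-2}$. At small $\rho$, Eq.~(\ref{flow}) becomes
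\begin{align}
 P^\rho_\rho P^\tau_\tau=\frac{D-1}{2}\big[D\kappa^2+(D-2)m^2\big]-\frac{f''}{f},\qquad
 (fP^\rho_\rho)'=f'P^\tau_\tau .
\end{align}
The linear solution has $m-\kappa=O(\epsilon/\rho)$, which is still small at the edge of the core. We therefore set $m=\kappa$ at leading order. That this remains valid inside the core is the one fact about it that we take from the bulk, where it is derived in Section~\ref{sec:brane}.

The equations now integrate to $(fP^\rho_\rho)^2=p^2f^2+1-f'^2$, with the constant fixed by smoothness at the center of the cap. Outside the cap, to leading order in $\epsilon$,
\begin{align}
 P^\tau_\tau=\frac{p^2\rho}{\sqrt{p^2\rho^2+2\epsilon}}.
\end{align}
At large $\rho$ this is $p-\epsilon/p\rho^2$, which matches the scalar response. For $\rho_0\gg\sqrt\epsilon$,
\begin{align}
 \int_0^{\rho_0}(P^\tau_\tau-p)\,\rho\,d\rho\simeq\frac{\epsilon}{2p}\Big(1-\log\frac{2p^2\rho_0^2}{\epsilon}\Big).
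\label{inner}
\end{align}

\emph{Result.} We add Eqs.~(\ref{outer}), (\ref{tensor}) and (\ref{inner}) at $\rho_0=R\theta_0$, and $\rho_0$ cancels. The neglected terms are $O(\epsilon^2/\rho_0^2)$ from the outer region and $O(\epsilon\rho_0)$ from the core. Both are $o(\epsilon)$ if $\rho_0\propto\epsilon^{1/3}$. With $v\equiv\kappa R=\sqrt{1+R^2/l^2}$, we arrive at
\begin{align}
 \tilde S_n(A)=S(A)+\frac{\|\partial A\|\,\epsilon}{4G}
 \bigg\{\frac{1}{2(D-1)\kappa}\Big[\log\frac{8(D-1)^2v^2}{\epsilon}-1-H_{D/2-1}\Big]
 -R^2\!\!\sum_{k=2,4,\dots}\!\!w_k\Lambda_k\bigg\}+o(\epsilon),
\label{hemi}
\end{align}
where $\Lambda_k$ and $w_k$ are given in Eqs.~(\ref{Lambda}) and (\ref{w}). The ordinary R\'enyi entropy follows from $S_n=\epsilon^{-1}\int_0^\epsilon\tilde S\,d\epsilon'$.

Two limits provide checks. For $D=2$ the sum vanishes, and the exact answer is \cite{DS}
\begin{align}
 \tilde S_n=\frac{R}{4G}\int_0^\pi\frac{\sqrt{1-n^2+n^2v^2\sin^2\theta}}{1+n^2(R/l)^2\sin^2\theta}\,d\theta
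 =S+\frac{\epsilon}{4G\kappa}\Big[\log\frac{8v^2}{\epsilon}-1\Big]+o(\epsilon),
\end{align}
in agreement with Eq.~(\ref{hemi}). For $D=3$ we have $R\Lambda_k=k(k+2)/(k+1+v)$, and the sum can be done:
\begin{align}
 \tilde S_n=\frac{\pi l^2}{2G}(v-1)+\frac{\pi R^2\epsilon}{8Gv}\Big[\log\frac{8v^2}{\epsilon}+1-2H_{(v+1)/2}\Big]+o(\epsilon).
\label{D3}
\end{align}
At large $v$, $H_{(v+1)/2}$ equals $\log v+2v/(v^2-1)$ plus a series in $v^{-2}$. The $R$-independent term of Eq.~(\ref{D3}) is therefore $-(1+\epsilon)\pi l^2/2G$. This is the universal term of the undeformed CFT, as computed from hyperbolic black holes \cite{HMSY}.

\section{Bulk Calculation}

\subsection{Holographic Duality}
\label{sec:dual}

In the bulk, $K_{ij}$ is the extrinsic curvature of the boundary and Eq.~(\ref{flow}) expresses the Gauss-Codazzi constraints. A replica symmetric saddle has a quotient $\hat B_n$ with boundary $M$ and cone angle $2\pi/n=2\pi(1+\epsilon)$ along a surface $\Gamma_n$ anchored to $\partial A$. This problem makes sense for real $n$, with no rotational symmetry required.

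We have $\log Z_n=-nI[\hat B_n]$, where the action is evaluated away from $\Gamma_n$. Varying $\epsilon$ leaves only a boundary term on a thin tube around $\Gamma_n$, which gives $\partial_\epsilon I=-\|\Gamma_n\|/4G$ and hence Eq.~(\ref{dong}) \cite{LM,Dong}. At finite cutoff the tube also has a corner on $M$. In the solution below $K_{ij}$ grows only as $1/\rho$ there, so this corner contributes nothing as the tube shrinks.

\subsection{Cosmic Branes in Cutoff AdS}
\label{sec:brane}

Consider any smooth saddle at $n=1$ for which $P^{ij}$ is positive definite. This is the condition under which the Dirichlet problem has a good perturbation theory \cite{Witten}. We assume that the linearized problem has no zero modes other than diffeomorphisms. Both conditions hold for the round sphere, by Section~\ref{sec:prelim}. We also take $\Gamma$ to be a smooth, unique and nondegenerate minimal surface that meets $M$ transversally.

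Near a point of $\partial A$, let $z$ be the normal distance from $M$, with the bulk at $z<0$. Let $y^\alpha$ run along $\partial A$, and let $x^a$ be the two remaining coordinates on $M$. To leading order, $\Gamma$ is the $y$-plane times a half-line that makes an angle $\psi$ with the $z$-axis.

We perturb the bulk metric by $h$ and move the boundary to $z=\zeta$. The Dirichlet condition becomes
\begin{align}
 h_{ij}+2K_{ij}\zeta+\partial_i\zeta\,\partial_j\zeta=0 .
\label{bc}
\end{align}
Both $h$ and $\zeta$ will be $O(\epsilon)$ up to logarithms, and will vary on scales down to $\sqrt\epsilon$. The quadratic term in Eq.~(\ref{bc}) must then be kept, as in the F\"oppl-von K\'arm\'an theory of thin plates. The omitted terms $h\,\partial\zeta$, $\zeta\,\partial_zh$ and $\zeta^2$ are smaller by at least $\sqrt\epsilon$, and the bulk equations remain linear. Background curvature and $y$-derivatives are suppressed by the distance from $\partial A$.

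At leading order we must therefore solve linearized gravity in flat space for $y$-independent fields. Let $\mu,\nu$ run over $(x^a,z)$. The components $h_{\alpha\beta}$ are harmonic, and the $h_{\alpha\mu}$ obey Maxwell's equations. Their boundary values are $-2K_{\alpha\beta}\zeta$ and $-2K_{\alpha a}\zeta$, and these Dirichlet problems are solvable for any $\zeta$ of logarithmic growth.

The remaining field, $\hat h_{\mu\nu}=h_{\mu\nu}+\delta_{\mu\nu}h_{\alpha\alpha}$, obeys the three-dimensional Einstein equations with the brane as the only source. It is thus a cone plus a pure gauge term. Its curvature is $-2\pi\epsilon$ times a delta function in the plane orthogonal to the brane. Projecting onto the plane $z=0$, we find in any gauge
\begin{align}
 \tfrac12\big(\partial_a\partial_b\hat h_{ab}-\partial_a\partial_a\hat h_{bb}\big)=-2\pi\epsilon\cos\psi\;\delta^2(x).
\label{curv}
\end{align}
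Here a factor $\cos^2\psi$ comes from projecting the curvature and $1/\cos\psi$ from the delta function. Conversely, any $\hat h_{ab}$ satisfying Eq.~(\ref{curv}) differs from that of the cone by a two-dimensional gauge transformation, and so extends to a bulk solution.

Equation~(\ref{bc}) gives $\hat h_{ab}=-2Q_{ab}\zeta-\partial_a\zeta\,\partial_b\zeta$, where $Q_{ab}=K_{ab}+\delta_{ab}K_{\alpha\alpha}$. The cofactor matrix of $Q$ is $K\delta_{ab}-K_{ab}=P_{ab}$. The whole problem therefore reduces to
\begin{align}
 P^{ab}\partial_a\partial_b\zeta-\det(\partial_a\partial_b\zeta)=-2\pi\epsilon\cos\psi\;\delta^2(x).
\end{align}
Set $p=\sqrt{\det P_\perp}$, which agrees with our earlier definition on the sphere. In terms of $u=\frac12Q_{ab}x^ax^b-\zeta$, we obtain the Monge-Amp\`ere equation
\begin{align}
 \det(\partial_a\partial_bu)=p^2+2\pi\epsilon\cos\psi\;\delta^2(x).
\label{MA}
\end{align}

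J\"orgens \cite{Jorgens} (see also Ref.~\cite{JX}) proved that every smooth, locally convex solution of $\det\partial\partial u=1$ on the punctured plane equals $\int_0^{|x|}\sqrt{s^2+c}\,ds$ with $c\geq0$. This holds up to unimodular affine maps and the addition of an affine function. Our $u$ is locally convex, since its Hessian is nondegenerate and tends to $Q>0$ at infinity. Equation~(\ref{MA}) thus has no real solution for $\epsilon<0$. For $\epsilon>0$ it has the solution
\begin{align}
 \zeta=\zeta_0-\int_0^\varrho\Big(\sqrt{p^2s^2+2\epsilon\cos\psi}-ps\Big)ds,\qquad
 \varrho^2=\frac{Q_{ab}x^ax^b}{p},
\label{core}
\end{align}
which is unique up to a tilt. The tilt is $O(\epsilon)$ by matching to the exterior and does not affect what follows.

The boundary thus develops a conical tip of height $\zeta_0$ and slope $O(\sqrt\epsilon)$, which confirms the scaling assumed above. The components $K_{\alpha\beta}$ change only through first derivatives of $h$ and $\zeta$, and so only at order $\sqrt\epsilon$. This is the statement $m\simeq\kappa$ used in Section~\ref{sec:ft}.

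For $\varrho\gg\sqrt\epsilon$, Eq.~(\ref{core}) becomes
\begin{align}
 \zeta\simeq\zeta_0-\frac{\epsilon\cos\psi}{2p}\Big(1+\log\frac{2p^2\varrho^2}{\epsilon\cos\psi}\Big).
\end{align}
It must match the global solution of the linearized problem, which is proportional to $\epsilon$. Near $\partial A$ that solution has the form $\zeta\simeq(\epsilon\cos\psi/p)\,[\beta(y)-\log\varrho]$, with $\beta$ independent of $\epsilon$. Hence
\begin{align}
 \zeta_0=\frac{\epsilon\cos\psi}{2p}\Big(\log\frac{2p^2}{\epsilon\cos\psi}+1+2\beta\Big).
\label{tip}
\end{align}

The brane ends at the tip. Since $\Gamma$ is extremal, displacing it changes its area only through the motion of its boundary, so
\begin{align}
 \|\Gamma_n\|=\|\Gamma\|+\int_{\partial A}\zeta_0\cos\psi+\frac12\int_\Gamma{\rm tr}_\Gamma\,h+o(\epsilon).
\label{area}
\end{align}
The cone has no components along $\Gamma$, and the other parts of $h$ grow at most logarithmically toward $\partial A$. The last integral is therefore $O(\epsilon)$. Inserting Eq.~(\ref{tip}) gives Eq.~(\ref{main}).

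As an example, take a cap on the sphere whose boundary has area $\Omega_{D-2}r^{D-2}$. Then $\Gamma$ is totally geodesic, and hyperbolic trigonometry gives $\cos\psi=\kappa/\sqrt{l^{-2}+r^{-2}}$. We find
\begin{align}
 \tilde S_n(A)=\frac{\|\Gamma\|}{4G}+\frac{\Omega_{D-2}\,r^{D}\,l^2\kappa}{8G(D-1)(r^2+l^2)}\,\epsilon\log\frac1\epsilon+O(\epsilon).
\label{cap}
\end{align}
The limit $\kappa\to1/l$ describes a ball of radius $r$ in flat space.

\subsection{Comparison with Field Theory}
\label{sec:compare}

For the hemisphere we can evaluate all of Eq.~(\ref{area}). It is convenient to work on the replicated geometry, where $\Gamma_n$ is the fixed locus $\theta=0$. The unperturbed metric is $ds^2+r(s)^2d\Omega_D^2$, with $r=l\sinh(s/l)\leq R$.

The scalar in Eq.~(\ref{york}) is produced by displacing the boundary by $\zeta$. From Eq.~(\ref{g}), we have $\psi=0$ and $\beta=g_0+\log R$. Equation~(\ref{tip}) then gives
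\begin{align}
 \int_{\partial A}\zeta_0=\frac{\|\partial A\|\,\epsilon}{2p}\Big[\log\frac{8p^2R^2}{\epsilon}-1-H_{D/2-1}\Big].
\label{bulkscalar}
\end{align}

Each tensor harmonic in Eq.~(\ref{w}) extends into the bulk as a graviton. Its mixed components have the regular profile $\phi_k(r)/\phi_k(R)$, where
\begin{align}
 \partial_s\big(r^D\partial_s\phi_k\big)=\nu_k\,r^{D-2}\phi_k .
\end{align}
Integrating this equation gives $\int r^{D-2}\phi_k\,ds=R^D\Lambda_k\phi_k(R)/\nu_k$. Equation~(\ref{Y}) gives $Y^\alpha_\alpha=-1$ on the brane. Therefore
\begin{align}
 \frac12\int_\Gamma{\rm tr}_\Gamma\,h=-\epsilon\,\|\partial A\|R^2\sum_kw_k\Lambda_k .
\label{bulktensor}
\end{align}
The sum of Eqs.~(\ref{bulkscalar}) and (\ref{bulktensor}), divided by $4G$, is exactly the correction in Eq.~(\ref{hemi}). An integral of the stress tensor over the boundary has thus reproduced the area of the backreacted brane, mode by mode.

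\subsection{Saddles at Integer $n$}
\label{sec:nogo}

Equation~(\ref{MA}) excludes real solutions with $n>1$ only perturbatively and only with replica symmetry. We now remove both restrictions.

Let $A$ be any region of the equatorial $S^{D-1}$ with smooth nonempty boundary, and let $n\geq2$ be an integer. In Fermi coordinates near $\partial A$, with $w$ a complex coordinate on the cover, the metric of $M_n$ is
\begin{align}
 W_0^2\,|dw|^2+\gamma_{\alpha\beta}(w^n,y)\,dy^\alpha dy^\beta,\qquad W_0\sim|w|^{n-1}.
\end{align}
We smooth it by replacing $W_0$ inside the tube $U_\eta=\{|w|<\eta\}$ with a function $W_\eta$, so that the new conformal factor is smooth and positive. We require that $W_\eta/W_0$ be bounded below uniformly in $\eta$, and that $\sup_{U_\eta}W_\eta\to0$ as $\eta\to0$. Call the resulting metric $\gamma_\eta$.

\begin{theorem}
Fix any constant $K_*$. For all sufficiently small $\eta$, $(M_n,\gamma_\eta)$ is not the boundary of a compact Riemannian spin manifold that solves Einstein's equations and has $K\geq0$ outside $U_\eta$ and $K\geq-K_*$ inside $U_\eta$.
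\end{theorem}

The branch connected to the CFT has $K>0$, so it is covered by the theorem. Nothing is assumed about the symmetry or topology of the bulk.

The proof uses the spinor method of Hijazi, Montiel and Rold\'an \cite{HMR} and an estimate of B\"ar \cite{Bar}, which were combined for another purpose in Ref.~\cite{BTW}. Our task is to show that branching lowers the Dirac spectrum by a finite amount, and that the tube cannot compensate for this.

\begin{proof}
Set $R=1$ and suppose such a bulk exists. Let $\mathcal D$ be the Dirac operator of $\gamma_\eta$ in the induced spin structure, and let $\mu$ be the smallest eigenvalue of $|\mathcal D|$. Constants $C$ are independent of $\eta$ and of the bulk.

\emph{Step 1: spinors do not concentrate in the tube.} We claim that
\begin{align}
 \|\chi\|^2_{U_\eta}\leq c_\eta^2\big(\|\mathcal D\chi\|^2+\|\chi\|^2\big),\qquad c_\eta\to0 .
\label{conc}
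\end{align}
Using a fixed cutoff function, we may assume that $\chi$ is supported in a fixed thin tube $|w|<b$. There we compare with the product metric obtained by replacing $\gamma_{\alpha\beta}(w^n,y)$ with $\gamma_{\alpha\beta}(0,y)$. The difference of the metrics is $O(b^n)$. Its first derivatives are bounded in an orthonormal frame, because $|w|^{n-1}/W_\eta$ is bounded. The Dirac operators thus differ by $O(b^n)\nabla_y+O(1)$.

The product operator squares to $\mathcal D_w^2+\mathcal D_y^2$, and $\|\nabla_y\chi\|^2\leq\|\mathcal D_y\chi\|^2+C\|\chi\|^2$. For small $b$ it follows that $\|\mathcal D_w\chi\|^2\leq C(\|\mathcal D\chi\|^2+\|\chi\|^2)$.

On each normal disk, write $\chi=W_\eta^{-1/2}\varphi$ and let $\mathcal D_0$ be the flat Dirac operator. Conformal covariance and the Poincar\'e inequality give
\begin{align}
 \int|\mathcal D_w\chi|^2W_\eta^2\,d^2w=\int W_\eta^{-1}|\mathcal D_0\varphi|^2d^2w\geq\frac1C\int|\varphi|^2d^2w .
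\end{align}
On the other hand, $\int_{|w|<\eta}|\chi|^2W_\eta^2\,d^2w\leq\sup_{U_\eta}W_\eta\int|\varphi|^2d^2w$. This proves Eq.~(\ref{conc}).

\emph{Step 2: a map to the sphere.} Let $|d\Phi|_1$ denote the sum of the singular values of $d\Phi$. We construct a Lipschitz map $\Phi$ from the unsmoothed $M_n$ to $S^D$ that has degree $n-1$ and satisfies $|d\Phi|_1\leq D_*<D$ almost everywhere.

The space $M_n$ consists of $2n$ hemispheres. Start with the covering map, and on one hemisphere compose it with the reflection in the equator. The result is continuous, has degree $n-1$, and is a local isometry almost everywhere.

Near a point of the fold away from $\partial A$, this map is $(t,\omega)\mapsto(|t|,\omega)$, where $t$ is the latitude. Replace $|t|$ with $\max(|t|,f)$, where $f\geq0$ is a small bump function centered at that point with $|df|\leq1/2$. The new map $\Phi_1$ has $|d\Phi_1|_1\leq D-1/2$ on the open set $V=\{f>|t|\}$. Elsewhere it is still a local isometry almost everywhere.

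To spread this gain over $M_n$, pick a small ball $V'$ with closure in $V$. We need a vector field $X$ that equals $-\rho\,\partial_\rho$ near $\partial A$ and has ${\rm div}X\leq-1/C$ outside $V'$. Near $\partial A$ the divergence is $-2+O(\rho)$. Extend it to a function that is negative outside $V'$ and has zero integral. Since $M_n\setminus\partial A$ is connected, a compactly supported function with zero integral is the divergence of a compactly supported vector field. We can therefore correct any extension of $-\rho\,\partial_\rho$ to obtain $X$.

The flow $\sigma_s$ of $X$ satisfies $|d\sigma_s|_1=D+s\,{\rm div}X+O(s^2)$ uniformly. Take $\Phi=\Phi_1\circ\sigma_s$ with $s>0$ small enough that $V'\subset\sigma_s^{-1}(V)$. On $\sigma_s^{-1}(V)$ we have $|d\Phi|_1\leq D-1/2+O(s)$, and elsewhere $|d\Phi|_1\leq D-s/C+O(s^2)$. A small $s$ gives the required map.

\emph{Step 3: a low eigenvalue.} We use the following result \cite[Secs.~4 and 5]{Bar}. If a closed connected spin manifold has a Lipschitz map $\Phi$ of nonzero degree to the unit sphere of the same dimension, then it carries a nonzero multiplet of $H^1$ spinors with $|\mathcal D\chi|\leq\frac12|d\Phi|_1|\chi|$ almost everywhere.

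In the metric $\gamma_\eta$, our map has $|d\Phi|_1\leq D_*$ outside $U_\eta$ and $|d\Phi|_1\leq C$ inside. Thus $\|\mathcal D\chi\|^2\leq\frac14D_*^2\|\chi\|^2+C\|\chi\|^2_{U_\eta}$, and Eq.~(\ref{conc}) gives
\begin{align}
 \mu\leq\tfrac12D_*+o(1).
\label{mu}
\end{align}

\emph{Step 4: the bulk.} Outside $U_\eta$, the Gauss equation reads $K^2-K_{ij}K^{ij}=D(D-1)\kappa^2$. Since $K_{ij}K^{ij}\geq K^2/D$ and $K\geq0$, we have $K\geq D\kappa$ there.

Now let $\mathcal D$ act on bulk spinors restricted to the boundary. It then anticommutes with Clifford multiplication by the normal $e_z$. Define $\mathcal B=\mathcal D-(iD/2l)\,e_z$. By Ref.~\cite[Sec.~2]{BTW}, there is a solution of the massive bulk Dirac equation whose boundary value $\chi$ is nonzero, contains only eigenvalues of $\mathcal D$ that are at most $\mu$, and satisfies
\begin{align}
 0\leq(\chi,\mathcal B\chi)-\frac12\int_{M_n}K|\chi|^2,\qquad
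 (\chi,\mathcal B\chi)\leq\sqrt{\mu^2+\frac{D^2}{4l^2}}\;\|\chi\|^2 .
\label{weitz}
\end{align}
The first inequality is the integrated Weitzenb\"ock formula. The second is the Cauchy-Schwarz inequality, applied after splitting off the component of $\chi$ with eigenvalue $\mu$.

Let $\mathbf 1_U$ be the projection onto spinors supported in $U_\eta$. Equation~(\ref{conc}) says that $\mathbf 1_U\leq c_\eta^2(\mathcal D^2+1)$. The square root is operator monotone, so $\mathbf 1_U\leq c_\eta(|\mathcal D|+1)$. On the eigenvalues present in $\chi$, we have $|\mathcal D|\leq2\mu-\mathcal D$. Hence
\begin{align}
 \|\chi\|^2_{U_\eta}\leq c_\eta\big[C\|\chi\|^2-(\chi,\mathcal B\chi)\big].
\end{align}
Inserting this and $K\geq D\kappa-(D\kappa+|K_*|)\mathbf 1_U$ into Eq.~(\ref{weitz}), we obtain for small $\eta$
\begin{align}
 0\leq\sqrt{\mu^2+\frac{D^2}{4l^2}}-\frac D2\sqrt{1+\frac1{l^2}}+Cc_\eta .
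\end{align}
As $\eta\to0$, this contradicts Eq.~(\ref{mu}), because $D_*<D$.
\end{proof}

\section{Discussion}
\label{sec:disc}

\subsection{Holographic Dictionary}

Our results support the conclusion of Ref.~\cite{MNRS} that the bare entropy obeys the RT formula, but they change its justification. At a conformal boundary, one starts from real saddles at integer $n$ and continues to $n=1$. For regions on a sphere at finite cutoff, the theorem removes this starting point. In $D=2$ it settles the alternative raised in Ref.~\cite{DS}, since breaking replica symmetry does not restore a real solution.

The RT formula is instead obtained as the limit $n\to1^-$ of real cosmic brane geometries, and this requires no symmetry of the region. Formally continuing Eq.~(\ref{main}) to $n>1$ gives an imaginary part, as the theorem would suggest. We have not determined which complex saddles contribute at integer $n$.

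\subsection{The Deformation as a Regulator}

The deformation makes $S(A)$ finite, but it does not do the same for the fluctuations of the modular Hamiltonian. Their variance is the capacity of entanglement, the limit of $(\tilde S_n-S)/\epsilon$ as $\epsilon\to0$ \cite{NN}. By Eq.~(\ref{main}), at order $1/G$ this ratio diverges logarithmically with a positive coefficient. The divergence occurs for every region that meets our conditions, in every dimension.

A counterterm built from the curvature of $\gamma$ leaves the saddle unchanged and cannot cancel a term that is nonanalytic in $n$. The coefficient in Eq.~(\ref{main}) is therefore a property of the deformed theory itself. Although it is an integral over $\partial A$, it depends on the entire RT surface through the angle $\psi$.

\subsection{Holography in General Spacetimes}

The derivation of Eq.~(\ref{main}) does not use the value of the cosmological constant. It applies to any Dirichlet boundary with a positive Brown-York tensor and no zero modes. For a hemisphere on a sphere in flat space, it gives
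\begin{align}
 \tilde S_n=S\Big[1+\frac\epsilon2\log\frac1\epsilon+O(\epsilon)\Big]
\end{align}
in every $D$, so the correction obeys the same volume law as the entropy. When $P_\perp$ is indefinite, Eq.~(\ref{MA}) becomes hyperbolic and our construction does not apply. The replica derivation of the RT formula needs a separate analysis in that case.

\end{document}
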